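# The Topology of the Prime Spectra of Quantum Symplectic and Euclidean Spaces and of Quantum Nilpotent Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the prime and primitive ideals of Horton's algebras $K_n$, and all inclusions among them, over any field and for all values of the parameters, roots of unity included. The Dixmier–Moeglin equivalence, normal separation and catenarity hold throughout. Under Horton's hypothesis $K_n$ is a quantum nilpotent algebra, and we prove the Brown–Goodearl conjecture on the Zariski topology for every quantum nilpotent algebra. An example shows that the conjecture fails in the full generality in which it was stated.

## Introduction

Horton [13] introduced a family of algebras $K_n$ containing the quantum symplectic and Euclidean spaces, the graded quantized Weyl algebras and quantum Heisenberg space. Assuming that none of the parameter ratios $q_i/p_i$ is a root of unity, she found the primes invariant under a torus $H$ and described $\operatorname{spec}K_n$ one $H$-stratum at a time. This leaves open what happens for the other parameters, and which inclusions hold between primes in different strata. Oh [18] showed that, for generic parameters over an algebraically closed field of characteristic zero, $\operatorname{spec}K_n$ is a topological quotient of its classical counterpart. At roots of unity, the work known to us concerns special or closely related algebras that satisfy a polynomial identity [1], [2], [17].

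We answer both questions for all parameters. The spectrum of $K_n$ is a finite union of spectra of explicit commutative algebras (Theorem 2.7), and inclusions are decided in explicit commutative algebras as well (Theorem 3.3). Horton's structural results then hold without her hypothesis (Theorems 3.4 and 3.5).

The second question is a case of a general problem. Brown and Goodearl [4, Conjecture 3.11] proposed a formula for the gluing of the $H$-strata of a noetherian algebra, and verified it for $\mathcal O_q(M_2)$, $\mathcal O_q(GL_2)$ and $\mathcal O_q(SL_3)$. Fryer and Yakimov [7] made the ingredients explicit for quantum groups and quantum Schubert cells, leaving the formula open. We prove it for all quantum nilpotent algebras (Theorem 5.2). These include the $K_n$ treated by Horton, generic quantum matrices of every size, and the quantum Schubert cell algebras. Example 6.3 shows that the hypotheses of [4] alone do not suffice. We do not settle the conjecture for $\mathcal O_q(G)$ with $G$ a general semisimple group.

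Our arguments use the stratification theory of Goodearl and Letzter [10], their treatment of quantum affine spaces [11], and Cauchon's deletion of derivations [5]. The main new step is to study $H$-invariant valuations on a quantum torus chosen to suit a given pair of strata. The induction in Proposition 4.5 was suggested by Knutson's proof that Schubert varieties are normal [14].

Throughout, $\mathbf k$ is a field and algebras are unital. We write $a\doteq b$ if $a\in\mathbf k^\times b$, and say that $a,b$ *skew-commute* if $ab\doteq ba$. In a noetherian ring every closed subset of the spectrum is a finite union of closures of points, so the inclusions determine the topology.

## 1. The Algebras

This section fixes the two classes of algebras and collects the known facts that we need.

**Definition 1.1.** Let $p_i,q_i,\gamma_{i,j}\in\mathbf k^\times$, with $p_i\ne q_i$, $\gamma_{i,i}=1$ and $\gamma_{j,i}=\gamma_{i,j}^{-1}$. The algebra $K_n$ has generators $x_1,y_1,\dots,x_n,y_n$ and relations
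$$y_iy_j=\gamma_{i,j}y_jy_i,\qquad x_ix_j=q_ip_j^{-1}\gamma_{i,j}x_jx_i\quad(i<j),$$
$$x_iy_j=p_j\gamma_{j,i}y_jx_i\quad(i<j),\qquad x_iy_j=q_j\gamma_{j,i}y_jx_i\quad(i>j),$$
$$x_iy_i=q_iy_ix_i+\Omega_{i-1},\qquad\text{where }\ \Omega_i=\sum_{j\le i}(q_j-p_j)y_jx_j .$$
Thus $\Omega_0=0$. Set $r_i=q_i/p_i$, and let $\ell_i\in\{2,3,\dots,\infty\}$ be its order in $\mathbf k^\times$. *Horton's hypothesis* is that every $\ell_i$ is infinite.

**Observation 1.2.** The computations in [13, Lemma 2.1 and Proposition 2.5] do not use Horton's hypothesis. They show that $K_n$ is an iterated skew polynomial ring, hence a noetherian domain, that the $\Omega_i$ commute, and that
$$x_j\Omega_i=c\,\Omega_ix_j,\quad \Omega_iy_j=c\,y_j\Omega_i,\qquad c=q_j\ \ (j\le i),\quad c=p_j\ \ (j>i).\tag{1}$$
We have $(q_i-p_i)y_ix_i=\Omega_i-\Omega_{i-1}$ and $(q_i-p_i)x_iy_i=q_i\Omega_i-p_i\Omega_{i-1}$. Together with (1), these give
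$$y_i^mx_i^m\doteq\prod_{s=0}^{m-1}(\Omega_i-r_i^s\Omega_{i-1}),\qquad x_i^my_i^m\doteq\prod_{s=1}^{m}(\Omega_i-r_i^{-s}\Omega_{i-1}),\tag{2}$$
$$x_i^my_i-q_i^my_ix_i^m=c_m\Omega_{i-1}x_i^{m-1},\qquad x_iy_i^m-q_i^my_i^mx_i=c_my_i^{m-1}\Omega_{i-1},\tag{3}$$
where $c_m=(q_i^m-p_i^m)/(q_i-p_i)$.

Grade $K_n$ by $\mathbb Z^n$, with $\deg x_i=-\deg y_i$ the $i$th basis vector. The component of degree zero is the polynomial ring $D=\mathbf k[\Omega_1,\dots,\Omega_n]$. The component of degree $m$ is $Dv_1\cdots v_n$, where $v_i=x_i^{m_i}$ if $m_i\ge0$ and $v_i=y_i^{-m_i}$ otherwise.

**Observation 1.3.** (a) Let $T$ be a twisted group algebra of an abelian group, for instance a quantum torus. Its center is spanned by the monomials in a subgroup $\Lambda$. Conjugation by monomials acts diagonally, and its characters distinguish the cosets of $\Lambda$. Hence each ideal is the sum of its intersections with the spans of these cosets. It follows that contraction and extension are inverse bijections between the ideals of $T$ and of $Z(T)$, and that they match the primes.

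(b) In a localization of a noetherian ring at an Ore set $S$, ideals extend to ideals, and the primes correspond to the primes disjoint from $S$. The elements of $S$ are regular modulo such primes [12, Chapter 10].

**Definition 1.4.** A *quantum nilpotent algebra*, or *CGL extension* [15], is an iterated skew polynomial algebra
$$A=\mathbf k[z_1][z_2;\sigma_2,\delta_2]\cdots[z_N;\sigma_N,\delta_N]$$
with a rational action of a torus $H$ by algebra automorphisms, such that:

(i) each $z_j$ is an $H$-eigenvector;

(ii) each $\delta_j$ is locally nilpotent;

(iii) for each $j\ge1$, some $h_j\in H$ acts as $\sigma_j$ on $z_1,\dots,z_{j-1}$ and multiplies $z_j$ by a scalar that is not a root of unity.

Under Horton's hypothesis, $K_n$ is such an algebra. The presentation is [13, Proposition 2.5], and the $h_j$ are given in the proof of [13, Theorem 3.7].

**Observation 1.5.** Let $A$ be a quantum nilpotent algebra. Rationality means that $A$ is graded by the characters of $H$, and the $H$-stable subspaces are the graded ones.

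(a) $A$ has finitely many $H$-primes $J$. Each is completely prime, and the $H$-fixed central elements of $\operatorname{Fract}A/J$ are the scalars [3, Theorems II.5.12 and II.6.4].

(b) Inverting the $H$-eigenvectors of $A/J$ gives a graded division ring $A_J$. Let $\operatorname{spec}_JA$ be the set of primes whose largest $H$-stable subideal is $J$. Then $P\mapsto\mathfrak p=PA_J\cap Z(A_J)$ is a homeomorphism from $\operatorname{spec}_JA$ onto $\operatorname{spec}Z(A_J)$, and $P/J=\mathfrak pA_J\cap(A/J)$ [3, Theorem II.2.13].

(c) Write $A=B[x;\sigma,\delta]$ with $x=z_N$. The powers of $x$ form an Ore set. There is an $H$-equivariant algebra map $\theta:B\to A[x^{-1}]$ of the form
$$\theta(b)=b+\sum_{m\ge1}a_m\,\delta^m\sigma^{-m}(b)\,x^{-m}\qquad(a_m\in\mathbf k),$$
such that $x\theta(b)=\theta(\sigma(b))x$, and $\theta(B)$ and $x^{\pm1}$ generate $A[x^{-1}]$. See [5, §2] or [8].

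**Definition 1.6** ([4, §3]). For $H$-primes $J\subseteq L$ of $A$, let
$$Z_{JL}=\{z\in Z(A_J)\mid zc\in A/J\text{ for some $H$-eigenvector }c\in A/J\text{ outside }L/J\}.$$
This is a subalgebra of $Z(A_J)$. The rule $f_{JL}(z)=\overline{zc}\;\overline c^{\,-1}$, where bars denote images in $A/L$, defines an algebra map $f_{JL}:Z_{JL}\to Z(A_L)$.

## 2. Types

Here and in the next section, $\mathbf k$ and the parameters of $K_n$ are arbitrary. We will sort the primes into finitely many types, which take over the role of Horton's admissible sets.

**Definition 2.1.** Let $0\in I\subseteq\{0,\dots,n\}$. An index $i\in\{1,\dots,n\}$ is *interior* if neither $i-1$ nor $i$ lies in $I$, and is a *boundary* index otherwise. Let $E_\infty$ be the set of interior $i$ with $\ell_i=\infty$. For $i\notin E_\infty$, set
$$(X_i,Y_i)=(x_i,y_i)\ \text{ if $i$ is a boundary index},\qquad (X_i,Y_i)=(x_i^{\ell_i},y_i^{\ell_i})\ \text{ if $i$ is interior}.$$
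Let $\mathcal G_I$ consist of $\Omega_1,\dots,\Omega_n$ and these $X_i,Y_i$, and let $B_I$ be the subalgebra generated by $\mathcal G_I$.

By Observation 1.2, each member of $\mathcal G_I$ skew-commutes with all $x_j,y_j$ modulo $\langle\Omega_i\mid i\in I\rangle$. So if a prime $P$ contains this ideal, each member either lies in $P$ or is normal and regular modulo $P$.

**Definition 2.2.** The *type* of a prime $P$ is the pair $(I,u)$, where $I=I(P)=\{i\mid\Omega_i\in P\}$ and $u=(u_1,\dots,u_n)$ is given by
$$u_i=\begin{cases}x_i&\text{if $P$ contains no power of $x_i$},\\ y_i&\text{if $P$ contains a power of $x_i$ but none of $y_i$},\\ 0&\text{otherwise.}\end{cases}$$

**Lemma 2.3.** *If $i\in E_\infty$, or if exactly one of $i-1,i$ lies in $I(P)$, then $P$ contains no power of $x_i$ or of $y_i$.*

**Proof:** In the first case $c_m\ne0$ for all $m\ge 1$ and $\Omega_{i-1}$ is regular modulo $P$. By (3), $x_i^m\in P$ would give $x_i^{m-1}\in P$, and eventually $1\in P$. The same applies to $y_i$. In the second case, (2) shows that $x_i^my_i^m$ is regular modulo $P$. ∎

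**Definition 2.4.** A *type* is any pair $\tau=(I,u)$ with $u_i\in\{x_i,y_i,0\}$, such that $u_i=x_i$ whenever $i\in E_\infty$ or exactly one of $i-1,i$ lies in $I$. We attach the following objects to $\tau$.

(a) $N_\tau$ is the ideal generated by the $\Omega_i$ with $i\in I$, the $X_i$ with $u_i\ne x_i$, and the $Y_i$ with $u_i=0$.

(b) $S_\tau$ is the multiplicative set generated by $\mathbf k^\times$, the $\Omega_j$ with $j\notin I$, and the nonzero $u_i$.

(c) $g_\tau\in S_\tau$ is the product of the $\Omega_j$ with $j\notin I$, the $X_i$ with $u_i=x_i$ and $i\notin E_\infty$, and the $Y_i$ with $u_i=y_i$.

(d) $T_\tau$ is the quantum torus on the $\Omega_j$ ($j\notin I$) and the nonzero $u_i$, with their commutation relations from $K_n$, modulo the relations
$$\Omega_i^{\ell_i}=\Omega_{i-1}^{\ell_i}\ \ (i\text{ interior},\ u_i=y_i),\qquad \Omega_i=\Omega_{i-1}\ \ (i\text{ interior},\ u_i=0).$$

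By (1), these relations set central monomials in the $\Omega_j$ equal to $1$. So $T_\tau$ is a twisted group algebra of a finitely generated abelian group. Its center $Z_\tau$ is a finitely generated algebra whose monomial basis can be read off from the parameters.

**Lemma 2.5.** (a) *$S_\tau$ is an Ore set.*

(b) *Every ideal of $K_n$ that meets $S_\tau$ contains a power of $g_\tau$.*

(c) *The set $\operatorname{spec}_\tau K_n$ of primes of type $\tau$ consists of the primes that contain $N_\tau$ and miss $S_\tau$. Equivalently, they contain $N_\tau$ but not $g_\tau$.*

**Proof:** (a) Let $u$ be one of the $x_i,y_i$, and let $a$ be any generator of $K_n$. By (3), $u^{m+1}a\in K_nu^m$ and $au^{m+1}\in u^mK_n$. Hence the powers of $u$ form an Ore set. The $\Omega_j$ are normal and the generators of $S_\tau$ skew-commute, so $S_\tau$ is Ore.

(b) Such an ideal contains an element $g_\tau^m\prod_{i\in E_\infty}x_i^{m_i}$. For $i\in E_\infty$, the element $y_i$ skew-commutes with every factor except $x_i^{m_i}$. By (3) we may therefore lower $m_i$ by one at the cost of a factor $\Omega_{i-1}$, and $\Omega_{i-1}$ is a factor of $g_\tau$.

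(c) Let $P$ have type $\tau$. The listed generators of $N_\tau$ are normal and nilpotent modulo $P$, so they lie in $P$. The generators of $S_\tau$ are regular modulo $P$ by Observation 1.3(b), so $P$ misses $S_\tau$. The converse is immediate. The last statement follows from (b), since $g_\tau$ is normal modulo $N_\tau$. ∎

Set $A_\tau=K_n[S_\tau^{-1}]/N_\tau K_n[S_\tau^{-1}]$.

**Lemma 2.6.** *There is an idempotent $\varepsilon\in A_\tau$ with $A_\tau\varepsilon A_\tau=A_\tau$ and $\varepsilon A_\tau\varepsilon\cong T_\tau$.*

**Proof:** The degree zero component of $K_n[S_\tau^{-1}]$ is $D'=D[\Omega_j^{-1}\mid j\notin I]$. Every component has the form $D'v_1\cdots v_n$, where $v_i$ is an integer power of $u_i$ if $u_i\ne0$, and a nonnegative power of $x_i$ or $y_i$ if $u_i=0$.

The generators of $N_\tau$ are homogeneous and are normal modulo $\langle\Omega_i\mid i\in I\rangle$. So the degree zero part of the extended ideal is generated by the $\Omega_i$ with $i\in I$, the $X_iY_i$ with $u_i\ne x_i$, and the $Y_iX_i$ with $u_i=0$. For a boundary index these products are redundant, because then both $i-1$ and $i$ lie in $I$. By (2),
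$$(A_\tau)_0=\mathbf k[\Omega_j^{\pm1}\mid j\notin I]\big/\big(\Omega_i^{\ell_i}-\Omega_{i-1}^{\ell_i}\mid i\text{ interior},\ u_i\ne x_i\big).$$

Let $E$ be the set of interior $i$ with $u_i=0$. For $i\in E$, put $\omega_i=\Omega_i\Omega_{i-1}^{-1}$. Then $\omega_i^{\ell_i}=1$, and conjugation by $\omega_i$ multiplies elements of degree $m$ by $r_i^{-m_i}$.

For $s=(s_i)_{i\in E}$ with $0\le s_i<\ell_i$, let $\varepsilon_s\in\mathbf k[\omega_i\mid i\in E]$ be the projection onto the joint eigenspace $\omega_i=r_i^{s_i}$. Thus $\sum_s\varepsilon_s=1$. Put $\varepsilon=\varepsilon_0$, $x^s=\prod x_i^{s_i}$ and $y^s=\prod y_i^{s_i}$. We have $y^s\varepsilon=\varepsilon_sy^s$ and $\varepsilon x^s=x^s\varepsilon_s$, so (2) gives
$$y^s\varepsilon x^s\doteq\varepsilon_s\prod_{i\in E}\Omega_{i-1}^{s_i},\qquad \varepsilon x^sy^s\varepsilon\doteq\varepsilon\prod_{i\in E}\Omega_{i-1}^{s_i}.\tag{4}$$
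In particular $A_\tau\varepsilon A_\tau=A_\tau$.

If $a$ has degree $m$, then $\varepsilon a\varepsilon=0$ unless $\ell_i\mid m_i$ for all $i\in E$. Moreover $X_i=Y_i=0$ in $A_\tau$ whenever $u_i=0$. Hence $\varepsilon A_\tau\varepsilon$ is the direct sum of the spaces $\varepsilon(A_\tau)_0\prod_{u_i\ne0}u_i^{m_i}$. Since $\varepsilon(A_\tau)_0=(A_\tau)_0/(\omega_i-1\mid i\in E)$, this algebra is $T_\tau$. ∎

**Theorem 2.7.** *For any field and any parameters, $\operatorname{spec}K_n$ is the disjoint union of the finitely many nonempty, locally closed sets $\operatorname{spec}_\tau K_n$. The map*
$$P\longmapsto\mathfrak p=Z_\tau\cap\varepsilon(PA_\tau)\varepsilon$$
*is a homeomorphism from $\operatorname{spec}_\tau K_n$ onto $\operatorname{spec}Z_\tau$.*

**Proof:** By Lemma 2.3, every prime belongs to one of these sets. By Lemma 2.5, $\operatorname{spec}_\tau K_n$ is locally closed and homeomorphic to $\operatorname{spec}A_\tau$. By Lemma 2.6, $A_\tau$ is Morita equivalent to $T_\tau\ne0$. Now apply Observation 1.3(a). ∎

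**Remark 2.8.** It is easy to test whether an element of $B_I$ lies in $P$. Let $\rho_s:B_I\to T_\tau$ be the homomorphism sending $g\in\mathcal G_I$ to $c\,\varepsilon g$, where $gy^s=c\,y^sg$. Elements of $B_I$ commute with the $\varepsilon_s$, so (4) shows that
$$P\cap B_I=\bigcap_s\rho_s^{-1}(\mathfrak pT_\tau).$$

## 3. Inclusions, Primitive Ideals and Catenarity

We next show that a prime is controlled by its intersection with $B_I$. This will settle the inclusions. The structural results follow.

**Proposition 3.1.** *Let $P$ be a prime of $K_n$ and $I=I(P)$. Then a power of $P$ lies in the ideal generated by $P\cap B_I$. Hence a prime $Q$ contains $P$ if and only if it contains $P\cap B_I$.*

**Proof:** For $j\notin I$, define an automorphism $\nu_j$ by $\Omega_ja=\nu_j(a)\Omega_j$. Since $\Omega_j$ is regular modulo $P$, we have $\nu_j(P)=P$. For interior $i$, the map $\nu_i\nu_{i-1}^{-1}$ multiplies elements of degree $m$ by $r_i^{-m_i}$. Therefore $P$ is homogeneous for the coarser grading by $G=\bigoplus_{i\text{ interior}}\mathbb Z/\ell_i\mathbb Z$, where $\mathbb Z/\infty\mathbb Z$ means $\mathbb Z$. The identity component of this grading is $B_I$.

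Let $B'$ be the sum of the components whose degrees lie in the torsion subgroup $G'$ of $G$. A $G$-homogeneous element of $P$ can be written as $bv=vb'$, where $b,b'\in B'$ and $v$ is a product of elements $x_i,y_i$ with $i\in E_\infty$. By Lemma 2.3 and Observation 1.3(b), $v$ is regular modulo $P$. Thus
$$P=(P\cap B')K_n=K_n(P\cap B').$$

We finish with a pigeonhole argument familiar from group graded rings [6]. In a product of $|G'|$ homogeneous elements of $P\cap B'$, some block of consecutive factors has degree zero, and so lies in $P\cap B_I$. Hence $P^{|G'|}=(P\cap B')^{|G'|}K_n\subseteq\langle P\cap B_I\rangle$. ∎

**Definition 3.2.** Let $P,Q$ be primes and $I=I(P)$, and suppose that $\mathcal G_I\cap P\subseteq Q$. Put $\mathcal N=\mathcal G_I\setminus P$ and $\mathcal N'=\mathcal G_I\setminus Q$, so that $\mathcal N'\subseteq\mathcal N$. Let $\mathcal O$ be the quantum torus on symbols indexed by $\mathcal N$, with the commutation relations that hold modulo $\langle\Omega_i\mid i\in I\rangle$. Let $\mathcal O'$ be the span of the monomials in which only members of $\mathcal N'$ may have negative exponents, and set
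$$Z(P,Q)=Z(\mathcal O)\cap\mathcal O'.$$
This commutative algebra is finitely generated, by Gordan's lemma, and depends only on $I,\mathcal N,\mathcal N'$. Evaluation gives homomorphisms $\varphi_P:\mathcal O\to\operatorname{Fract}K_n/P$ and $\varphi_Q:\mathcal O'\to\operatorname{Fract}K_n/Q$.

Since $I\subseteq I(Q)$, we have $B_I\subseteq B_{I(Q)}$. So after clearing denominators, Remark 2.8 computes both kernels from the central primes $\mathfrak p$ and $\mathfrak q$ attached to $P$ and $Q$.

**Theorem 3.3.** *For any field and any parameters, primes $P,Q$ of $K_n$ satisfy $P\subseteq Q$ if and only if $\mathcal G_{I(P)}\cap P\subseteq Q$ and*
$$Z(P,Q)\cap\ker\varphi_P\subseteq\ker\varphi_Q.$$

**Proof:** The first condition is necessary, so assume it. Modulo $P\cap Q$, every element of $B_I$ is a polynomial in $\mathcal N$. Every element of $\mathcal O'$ becomes such a polynomial after multiplication by a monomial in $\mathcal N'$. By Proposition 3.1, it follows that $P\subseteq Q$ if and only if $\mathcal O'\cap\ker\varphi_P\subseteq\ker\varphi_Q$. This proves necessity.

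For sufficiency, take $a\in\mathcal O'\cap\ker\varphi_P$. By Observation 1.3(a), we may assume that $a$ is supported in one coset of the group of central monomials. If each monomial of $a$ involves a member of $\mathcal N\setminus\mathcal N'$, then $\varphi_Q(a)=0$. Otherwise some monomial $t$ of $a$ is a unit of $\mathcal O'$. Then $t^{-1}a\in Z(P,Q)\cap\ker\varphi_P$, and again $\varphi_Q(a)=0$. ∎

A prime $P$ is *rational* if $Z(\operatorname{Fract}K_n/P)$ is algebraic over $\mathbf k$. By Morita equivalence, $z\mapsto\varepsilon z$ identifies $Z(A_\tau)$ with $Z_\tau$. For $P$ of type $\tau$, it identifies $PA_\tau\cap Z(A_\tau)$ with $\mathfrak p$.

**Theorem 3.4.** *For any field and any parameters, $K_n$ satisfies the Dixmier–Moeglin equivalence: its primitive, rational and locally closed primes coincide. They are the primes corresponding to the maximal ideals of the algebras $Z_\tau$.*

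**Proof:** The algebra $K_n$ satisfies the Nullstellensatz by [16, Theorem 9.4.21]; the verification in [13, Theorem 4.12] needs no condition on the parameters. So locally closed primes are primitive, and primitive ideals are rational [3, Lemma II.7.15].

If $P$ is rational, then the domain $Z_\tau/\mathfrak p$ is algebraic over $\mathbf k$, and $\mathfrak p$ is maximal. If $\mathfrak p$ is maximal, then by Lemma 2.5(c) every prime strictly containing $P$ contains $g_\tau$. Thus $P$ is locally closed. ∎

**Theorem 3.5.** *For any field and any parameters, $K_n$ is normally separated: for primes $P\subsetneq Q$, some element of $Q\setminus P$ is normal modulo $P$. Moreover, $K_n$ is catenary, and $\operatorname{ht}P+\operatorname{GKdim}K_n/P=2n$ for every prime $P$.*

**Proof:** Let $P$ have type $\tau$. If $Q$ has another type, then $g_\tau$ is the required element. Otherwise choose $z\in Z(A_\tau)$ in $QA_\tau\setminus PA_\tau$. The elements $a\in K_n$ for which $az$ lies in the image of $K_n$ form an ideal meeting $S_\tau$. By Lemma 2.5(b), some $g_\tau^mz$ is the image of an element of $K_n$. That element lies in $Q\setminus P$ and is normal modulo $P$.

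For all parameters, $K_n$ is Auslander-regular and Cohen–Macaulay of GK-dimension $2n$ [3, Lemmas II.9.7 and II.9.10]. An affine noetherian domain with these properties and normal separation is catenary and satisfies the height formula [9, Theorem 1.6]. ∎

## 4. Charts and Invariant Valuations

We now turn to an arbitrary quantum nilpotent algebra $A$. Fix an $H$-prime $J$, and put $R=A/J$ and $F=\operatorname{Fract}R$. We will show that valuations can detect membership in $R$.

**Definition 4.1.** A *chart* of $R$ is a quantum torus $T$ with $R\subseteq T\subseteq F$, together with generators $t_1,\dots,t_d$ such that each $t_i$ is an $H$-eigenvector and lies in the subalgebra generated by $R$ and $t_1^{-1},\dots,t_{i-1}^{-1}$. The monomials $t^\alpha$, for $\alpha\in\mathbb Z^d$, form a basis of $T$. Induction on $i$ shows that $T\subseteq A_J$.

A *valuation* will always mean an $H$-invariant valuation $w:F\to\mathbb R\cup\{\infty\}$ that is trivial on $\mathbf k$. Let $\mathcal V(R)$ be the set of valuations that are nonnegative on $R$. For $w\in\mathcal V(R)$, the set $\mathfrak c(w)=\{a\in R\mid w(a)>0\}$ is an $H$-prime of $R$.

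**Lemma 4.2.** *Let $T$ be a chart of $R$.*

(a) *A subspace of $T$ stable under $H$ and under conjugation by monomials is spanned by monomials.*

(b) *$Z(T)=Z(A_J)$.*

(c) *The map $w\mapsto(w(t_1),\dots,w(t_d))$ identifies the valuations with $\mathbb R^d$, and*
$$w\Big(\sum_\alpha c_\alpha t^\alpha\Big)=\min\{\langle w,\alpha\rangle\mid c_\alpha\ne0\}.$$

**Proof:** (a) The automorphisms in question act diagonally on the monomials. If two monomials had the same character, their ratio would be central in $F$ and fixed by $H$. It would then be a scalar, by Observation 1.5(a).

(b) Clearly $Z(T)\subseteq Z(A_J)$. If $z\in Z(A_J)$ is homogeneous, then $\{a\in T\mid za\in T\}$ is a nonzero $H$-stable ideal. By (a) it contains a monomial, so $z\in T$.

(c) Applying (a) to the subspaces $\{f\in T\mid w(f)\ge c\}$ gives the formula. Conversely, for any vector in $\mathbb R^d$ the formula defines a valuation on $T$, which extends uniquely to $F$. ∎

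Once a chart is chosen, $\mathcal V(R)$ is thus a rational polyhedral cone in $\mathbb R^d$. It is cut out by the exponents occurring in a finite generating set of $R$. We may also add valuations as vectors, and $(w+w')(f)\ge w(f)+w'(f)$ for $f\in T$.

For the inductions below, write $A=B[x;\sigma,\delta]$ with $x=z_N$. Put $h=h_N$, so that $h(x)=\lambda x$ with $\lambda$ not a root of unity. We write $x$ also for its image in $R$, and $\sigma$ for the action of $h$ on coefficient rings. The next lemma is a variant of [13, Lemma 3.1].

**Lemma 4.3.** *Let $F'\subseteq F$ be an $H$-stable division subalgebra. Let $y\in F$ be an $H$-eigenvector with $h(y)=\lambda y$ and $yb=\sigma(b)y$ for all $b\in F'$. Then the integer powers of $y$ are left linearly independent over $F'$. For any $H$-stable subalgebra $S\subseteq F'$, each $H$-stable ideal of $S[y^{\pm1};\sigma]$ equals $\bigoplus_j\mathfrak ay^j$ for an $H$-stable ideal $\mathfrak a$ of $S$.*

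**Proof:** The automorphism $f\mapsto y^{-1}h(f)y$ fixes $F'$, multiplies $y^j$ by $\lambda^j$, and preserves these ideals. The scalars $\lambda^j$ are distinct. ∎

Two $H$-prime factors of $B$ are attached to $R$. The first is the image $R_0$ of $B$ in $R$, with division ring of fractions $F_0$. The formula $\delta(b)=xb-\sigma(b)x$ defines a $\sigma$-derivation of $F_0$ that preserves $R_0$. The second is defined when $x\ne0$ in $R$. It is the image $R_1$ of the map $\bar\theta:B\to R[x^{-1}]$ induced by $\theta$. By Lemma 4.3, $R[x^{-1}]=R_1[x^{\pm1};\sigma]$.

**Lemma 4.4.** (a) *Let $T_0$ be a chart of $R_0$. Then one of the following holds.*

(I) *$x\in T_0$. In this case $F=F_0$ and $T_0$ is a chart of $R$.*

(II) *There is $e\in T_0$ such that $x'=x-e$ is an $H$-eigenvector with $x'b=\sigma(b)x'$ for $b\in F_0$. In this case $T_0[x'^{\pm1};\sigma]$ is a chart of $R$, and the integer powers of $x$ are left linearly independent over $F_0$.*

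(b) *If $x\ne0$ and $T_1$ is a chart of $R_1$, then $T_1[x^{\pm1};\sigma]$ is a chart of $R$, with $x$ listed as the first generator.*

*In particular, charts exist.*

**Proof:** (a) Since $\delta(t^{-1})=-\sigma(t)^{-1}\delta(t)t^{-1}$, the condition on the generators of a chart gives $\delta(T_0)\subseteq T_0$. Decompose $\delta$ as a finite sum of nonzero $\sigma$-derivations $\delta_\mu$, with $\delta_\mu(t^\alpha)\in\mathbf kt^{\mu+\alpha}$. Let $\chi$ be the $H$-eigenvalue of $z_N$. As $\delta$ multiplies $H$-eigenvalues by $\chi$, each $t^\mu$ that occurs has eigenvalue $\chi$.

Fix $\mu$, and define scalars by
$$\delta_\mu(t^\alpha)=a(\alpha)t^\mu t^\alpha,\qquad\sigma(t^\alpha)t^\mu=s(\alpha)t^\mu t^\alpha.$$
Then $s(\mu)=\lambda$, and the Leibniz rule reads $a(\alpha+\beta)=a(\alpha)+s(\alpha)a(\beta)$. Comparing $a(\alpha+\mu)$ with $a(\mu+\alpha)$ gives
$$(1-\lambda)a(\alpha)=a(\mu)(1-s(\alpha)).$$
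So $\delta_\mu(b)=e_\mu b-\sigma(b)e_\mu$, where $e_\mu=(1-\lambda)^{-1}a(\mu)t^\mu$.

Put $e=\sum_\mu e_\mu$ and $x'=x-e$. Then $x'b=\sigma(b)x'$ on $T_0$, hence on $F_0$. If $x'=0$, we have (I). Otherwise $x'$ has eigenvalue $\chi$, and Lemma 4.3 gives (II).

(b) This follows from Lemma 4.3 and the inclusion $R_1\subseteq R[x^{-1}]$. ∎

**Proposition 4.5.** *Let $f\in F$. Suppose that $\mathfrak af\subseteq R$ for some nonzero $H$-stable ideal $\mathfrak a$ of $R$, and that $w(f)\ge0$ for all $w\in\mathcal V(R)$. Then $f\in R$.*

**Proof:** We induct on $N$, the case $N=0$ being trivial. If $x=0$ then $R=R_0$, so assume $x\ne0$.

We first show that $f\in R[x^{-1}]$. By Lemma 4.3, the ideal $R[x^{-1}]\mathfrak a$ contains a nonzero $H$-stable ideal $\mathfrak a_1$ of $R_1$, and $\mathfrak a_1f\subseteq R[x^{-1}]$. Hence $f=\sum_jf_jx^j$, with $f_j\in\operatorname{Fract}R_1$ and $\mathfrak a_1f_j\subseteq R_1$. Using the chart of Lemma 4.4(b), extend any $w_1\in\mathcal V(R_1)$ to $w\in\mathcal V(R)$ by setting $w(x)=0$. Then $\min_jw_1(f_j)=w(f)\ge0$. By induction, every $f_j$ lies in $R_1$.

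Now $R[x^{-1}]=\sum_{j\in\mathbb Z}R_0x^j$. Subtracting an element of $R$ from $f$ preserves both hypotheses, so we may assume that
$$f\in\sum_{j<0}R_0x^j.\tag{5}$$

In case (II), the ring $F_0[x'^{\pm1};\sigma]$ is obtained from $R=R_0[x;\sigma,\delta]$ by two Ore localizations. By Lemma 4.3, $\mathfrak a$ extends to the unit ideal, so $f$ lies in this ring. The valuation that is trivial on $F_0$ and has $w(x')=1$ belongs to $\mathcal V(R)$. Therefore $f\in F_0[x';\sigma]=\bigoplus_{j\ge0}F_0x^j$. Comparison with (5) gives $f=0$.

In case (I), we have $F=F_0$, so $\mathfrak a_0=\mathfrak a\cap R_0$ and $\mathfrak b=\{b\in R_0\mid bx\in R_0\}$ are nonzero. Both are $H$-stable ideals of $R_0$. For $\mathfrak b$, this uses the identity $rx=x\sigma^{-1}(r)-\delta\sigma^{-1}(r)$. Induction on $j$ gives $\mathfrak b^jx^j\subseteq R_0$. Since $\mathfrak a_0$ is finitely generated as a left ideal, $\mathfrak a_0f\subseteq\sum_{j=0}^mR_0x^j$ for some $m$. Thus $\mathfrak b^m\mathfrak a_0f\subseteq R_0$.

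Let $w\in\mathcal V(R_0)$. If $w(x)\ge0$, then $w\in\mathcal V(R)$, so $w(f)\ge0$. If $w(x)<0$, then $w(f)>0$ by (5). By induction, $f\in R_0$. ∎

## 5. The Brown–Goodearl Conjecture

We keep the notation of Section 4. For an $H$-prime $L\supseteq J$, we write $L$ also for its image in $R$. We will choose a chart in which the valuations belonging to $L$ can be added, and then read off the inclusions.

**Lemma 5.1.** *There are a chart $T$ of $R$ and a subset $\Sigma$ of its generators such that the cone*
$$\mathcal W=\{w\in\mathcal V(R)\mid w(t)=0\text{ for all }t\in\Sigma\}$$
*has the following properties.*

(a) *If $w\in\mathcal V(R)$ and $\mathfrak c(w)\subseteq L$, then $w\in\mathcal W$.*

(b) *If $w\in\mathcal W$ and $\mathfrak c(w)\supseteq L$, then $\mathfrak c(w)=L$.*

(c) *Some $w\in\mathcal W$ has $\mathfrak c(w)=L$.*

**Proof:** We induct on $N$, the case $N=0$ being trivial.

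Suppose first that $x\notin L$. By Lemma 4.3, $LR[x^{-1}]=\bigoplus_jL_1x^j$ for an $H$-prime $L_1$ of $R_1$. Take $T_1,\Sigma_1$ for the pair $R_1,L_1$, and put $T=T_1[x^{\pm1};\sigma]$ and $\Sigma=\Sigma_1\cup\{x\}$. The $w\in\mathcal V(R)$ with $w(x)=0$ correspond by restriction to the $w_1\in\mathcal V(R_1)$, and for these
$$\mathfrak c(w)R[x^{-1}]=\bigoplus_j\mathfrak c(w_1)x^j.$$
Also, $\mathfrak c(w)\subseteq L$ forces $w(x)=0$. So all three properties pass from $R_1$ to $R$.

Now suppose that $x\in L$, and put $L_0=L\cap R_0$. Take $T_0,\Sigma$ for the pair $R_0,L_0$, and let $T$ be the chart of Lemma 4.4(a). Restriction sends $w\in\mathcal V(R)$ to a member of $\mathcal V(R_0)$ whose prime is $\mathfrak c(w)\cap R_0$. An ideal containing $x$ is determined by its intersection with $R_0$. This gives (a) and (b).

For (c), we may assume that $x\ne0$. By (a), it suffices to find $w\in\mathcal V(R)$ with $w(x)>0$ and $\mathfrak c(w)\cap R_0=L_0$. Let $\tilde L$ be the preimage of $L_0$ in $B$. Since $x\in L$, we have $\delta(B)\subseteq\tilde L$. Write $\bar b$ for the image in $R_0$ of $b\in B$. There are two cases.

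*Case 1: $\ker\bar\theta\not\subseteq\tilde L$.* Choose $b\in\ker\bar\theta$ outside $\tilde L$. The formula for $\theta$ gives a relation
$$\bar b+\sum_{m\ge1}\bar b_mx^{-m}=0,\qquad\bar b\notin L_0,\quad\bar b_m\in L_0.$$
This excludes case (II) of Lemma 4.4, so $F=F_0$. By induction, choose $w\in\mathcal V(R_0)$ with $\mathfrak c(w)=L_0$. Then $w(\bar b)=0$ and $w(\bar b_m)>0$, so the relation forces $w(x)>0$. Thus $w$ is as required.

*Case 2: $\ker\bar\theta\subseteq\tilde L$.* By induction, choose $w_1\in\mathcal V(R_1)$ with $\mathfrak c(w_1)=\bar\theta(\tilde L)$. Using Lemma 4.4(b), extend it to a valuation $w$ of $F$ with $w(x)=\kappa>0$. We can invert the formula for $\theta$ by induction on the least power of $\delta$ that kills $b$. This gives a finite sum
$$\bar b=\bar\theta(b)+\sum_{m\ge1}\bar\theta(b_m)x^{-m},\qquad b_m\in\delta(B)\subseteq\tilde L.$$
Hence $w(\bar b)$ is the minimum of $w_1(\bar\theta(b))$ and the numbers $w_1(\bar\theta(b_m))-m\kappa$. For fixed $b$, the latter are positive when $\kappa$ is small.

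Choose one $\kappa$ that serves for a finite set of algebra generators of $B$ and a finite set of ideal generators of $\tilde L$. Then $w\in\mathcal V(R)$ and $L_0\subseteq\mathfrak c(w)$. For every $b\notin\tilde L$ we have $w(\bar b)\le w_1(\bar\theta(b))=0$. So $\mathfrak c(w)\cap R_0=L_0$. ∎

**Theorem 5.2.** *Let $A$ be a quantum nilpotent algebra, and let $J\subseteq L$ be $H$-primes. Take $T$ and $\mathcal W$ as in Lemma 5.1, and put*
$$C=\{\alpha\in\mathbb Z^d\mid\langle w,\alpha\rangle\ge0\text{ for all }w\in\mathcal W\}.$$

(a) *$Z_{JL}$ is spanned by the central monomials $t^\alpha$ with $\alpha\in C$. In particular, it is a finitely generated algebra.*

(b) *Let $P\in\operatorname{spec}_JA$ and $Q\in\operatorname{spec}_LA$ correspond to $\mathfrak p\subset Z(A_J)$ and $\mathfrak q\subset Z(A_L)$. Then*
$$P\subseteq Q\iff f_{JL}(\mathfrak p\cap Z_{JL})\subseteq\mathfrak q.$$

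**Proof:** Fix $w_L\in\mathcal W$ with $\mathfrak c(w_L)=L$. For $w\in\mathcal W$ and $\kappa>0$, the valuation $w+\kappa w_L$ lies in $\mathcal W$ and is positive on $L$. By Lemma 5.1(b),
$$\mathfrak c(w+\kappa w_L)=L.\tag{6}$$

(a) Let $z\in Z_{JL}$, say $zc\in R$ with $c\notin L$. By Lemma 4.2(b), $z\in Z(T)$. The valuations in (6) vanish on $c$, so they are nonnegative on $z$ and on each of its monomials. Letting $\kappa\to0$ shows that the exponents of $z$ lie in $C$.

Conversely, let $z=t^\alpha$ be central, with $\alpha\in C$. For each of the finitely many $H$-primes of $R$ not contained in $L$, choose an eigenvector in it but outside $L$. Let $c\notin L$ be their product. If $w\in\mathcal V(R)$ and $w(c)=0$, then $\mathfrak c(w)\subseteq L$. So $w\in\mathcal W$, and $\langle w,\alpha\rangle\ge0$.

Thus, for each exponent $\beta$ of $c$, the linear form $\langle-,\beta\rangle$ is nonnegative on $\mathcal V(R)$, and $\langle-,\alpha\rangle$ is nonnegative wherever it vanishes on $\mathcal V(R)$. Checking on finitely many generators of this cone, we find $m$ such that $\langle w,m\beta+\alpha\rangle\ge0$ for all such $\beta$ and all $w\in\mathcal V(R)$. Hence $w(zc^m)\ge0$ on $\mathcal V(R)$.

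The nonzero $H$-stable ideal $\{a\in R\mid az\in R\}$ multiplies $zc^m$ into $R$. By Proposition 4.5, $zc^m\in R$, so $z\in Z_{JL}$. Finite generation follows from Gordan's lemma.

(b) Suppose that $P\subseteq Q$. If $z\in\mathfrak p\cap Z_{JL}$ and $c$ is as in Definition 1.6, then $zc\in P/J\subseteq Q/J$. So $f_{JL}(z)\in\mathfrak q$.

For the converse, let $w_0$ be the sum of $w_L$ and a finite set of generators of the cone $\mathcal W$. By (6), $\mathfrak c(w_0)=L$. If $\alpha\in C$ and $\langle w_0,\alpha\rangle=0$, then every generator of $\mathcal W$ vanishes on $\alpha$. Therefore
$$\alpha\in C\ \text{ and }\ \langle w_0,\alpha\rangle=0\quad\Longrightarrow\quad-\alpha\in C.\tag{7}$$

Let $O=\{f\in A_J\mid w_0(f)\ge0\}$, and let $\pi:O\to\Delta$ be the quotient by the ideal of elements of positive value. Both $O$ and this ideal are $H$-stable, so $\Delta$ is a graded ring. The kernel of $\pi$ on $R$ is $L$, and the eigenvectors of $R$ outside $L$ are units of $O$. Hence $A_L$ is a graded subring of $\Delta$, and $\pi$ restricts to $f_{JL}$ on $Z_{JL}$. Since $A_L$ is a graded division ring, $\Delta$ is a free right $A_L$-module with a basis containing $1$. It follows that
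$$\Delta\mathfrak q\cap A_L=A_L\mathfrak q.\tag{8}$$

Now assume that $f_{JL}(\mathfrak p\cap Z_{JL})\subseteq\mathfrak q$, and let $a\in P/J$. All exponents of $a$ lie in $C$, because $\mathcal W\subseteq\mathcal V(R)$. Apply Observation 1.3(a) to the ideal $\mathfrak pA_J\cap T$. It expresses $a$ as a sum of elements $a'\in\mathfrak pA_J$, each with exponents in $C$ and in one coset of the lattice of central monomials.

If $w_0$ is positive on every monomial of $a'$, then $\pi(a')=0$. Otherwise $a'$ has an exponent $\alpha$ with $\langle w_0,\alpha\rangle=0$. By (7), the central element $z=(t^\alpha)^{-1}a'$ has all its exponents in $C$. By (a), $z\in\mathfrak p\cap Z_{JL}$. So
$$\pi(a')=\pi(t^\alpha)f_{JL}(z)\in\Delta\mathfrak q.$$
Summing and using (8), we obtain $\pi(a)\in A_L\mathfrak q\cap(A/L)=Q/L$. Thus $P\subseteq Q$. ∎

Let $g_{JL}:Z_{JL}\to Z(A_J)$ be the inclusion, and let $f_{JL}^\circ,g_{JL}^\circ$ be the induced maps of spectra. The formula below is [4, Conjecture 3.11].

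**Corollary 5.3.** *Let $A$ be a quantum nilpotent algebra, and let $J\subset L$ be $H$-primes. For each closed subset $Y$ of $\operatorname{spec}_JA$,*
$$\overline Y\cap\operatorname{spec}_LA=(f_{JL}^\circ)^{-1}\Big(\overline{g_{JL}^\circ(Y)}\Big).$$
*If $\mathbf k$ is algebraically closed, the same formula holds for primitive spectra. Thus both spectra are determined by finitely many affine varieties and morphisms between them.*

**Proof:** Both sides preserve finite unions. When $Y$ is the closure of a point in $\operatorname{spec}_JA$, the formula is Theorem 5.2(b). The prime and primitive versions are equivalent by [4, Proposition 4.1(c)]. The last statement follows from Theorem 5.2(a). ∎

## 6. Some Examples

The first two examples concern $K_2$, which has $14$ types when $\ell_2=\infty$ and $16$ otherwise. The third marks a limit on Theorem 5.2.

**Example 6.1.** Let $\ell=\ell_2$ be finite, and take $I=\{0\}$ and $u=(x_1,0)$. Then $T_\tau$ is the quantum torus on $x_1$ and $\Omega_1$. The prime with $\mathfrak p=0$ is the kernel of $K_2\to A_\tau$. It is stable under Horton's torus and contains $x_2^\ell$, but it contains none of the $x_i,y_i,\Omega_i$ with $i=1,2$. It is therefore neither completely prime nor generated by an admissible set. So [13, Theorem 3.8 and Corollary 3.9] fail for these parameters.

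Suppose also that $q_1=1$, so that $T_\tau$ is commutative. Let $P$ correspond to $\mathfrak p=(x_1-a)$, where $a\in\mathbf k^\times$, and put $\mu=p_2\gamma_{2,1}$. Then $\rho_s(x_1)=\mu^sx_1$. By Remark 2.8 and Proposition 3.1,
$$P\subseteq\langle x_1-b,\,y_1,\,x_2,\,y_2\rangle\iff b\in\{a,\mu a,\dots,\mu^{\ell-1}a\}.$$

**Example 6.2.** Let $q_1=1$, let $p_1$ be a non-root of unity, and let $p_2,q_2$ be multiplicatively independent. Take $\gamma_{1,2}=p_2/q_2$. For $A=K_2$ and $J=0$ we have $Z(A_J)=\mathbf k[z^{\pm1}]$, where $z=\Omega_2x_1^{-1}$. Let $P_c$ be the primitive ideal corresponding to $(z-c)$, for $c\in\mathbf k^\times$. Theorem 5.2 gives the following.

| $L$ contains | $Z_{JL}$ | primes $Q\in\operatorname{spec}_LA$ containing $P_c$ |
|---|---|---|
| neither $x_1$ nor $\Omega_2$ | $\mathbf k[z^{\pm1}]$ | those with $f_{JL}(z)-c\in\mathfrak q$ |
| $\Omega_2$ but not $x_1$ | $\mathbf k[z]$ | none |
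| $x_1$ but not $\Omega_2$ | $\mathbf k[z^{-1}]$ | none |
| both | $\mathbf k$ | all |

**Example 6.3.** The conjecture in [4] is stated for every noetherian algebra over an algebraically closed field that satisfies the Nullstellensatz and has a rational torus action with finitely many $H$-primes. In that generality it is false.

Choose $\lambda\in\mathbf k^\times$ that is not a root of unity, put $X=\operatorname{diag}(x,\lambda x)$, and let
$$A=\mathbf k[X]+L,\qquad L=y\,M_2(\mathbf k[x,y]).$$
On each side, $A$ is a finitely generated module over the commutative subalgebra $\mathbf k[X,y]$. So it is a noetherian affine PI algebra, and it satisfies the Nullstellensatz.

Let $H=(\mathbf k^\times)^2$ scale $x$ and $y$. We have $L^2\subseteq yA$, $A/L\cong\mathbf k[X]$ and $A[y^{-1}]=M_2(\mathbf k[x,y^{\pm1}])$. Hence there are four $H$-primes, among them $J=0$ and $L$.

Here $Z(A_J)=\mathbf k[x^{\pm1},y^{\pm1}]$, and the eigenvectors outside $L$ are the nonzero scalar multiples of the powers of $X$. As $\lambda$ is not a root of unity, it follows that
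$$Z_{JL}=\mathbf k+y\,\mathbf k[x^{\pm1},y],\qquad f_{JL}(z)=z|_{y=0}.$$
The prime $P=A\cap(x-1)M_2(\mathbf k[x,y])$ corresponds to $\mathfrak p=(x-1)$, and $f_{JL}(\mathfrak p\cap Z_{JL})=0$. The conjecture would therefore give $P\subseteq L$. However, $(X-1)(X-\lambda)$ lies in $P$ and not in $L$.
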